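# Stability Boundary of Axis-symmetric Onsager Clustered States of Point Vortices in a Disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the axis-symmetric clustered states of a neutral point vortex system in a disc are stable, in the full nonlinear mean field theory and at every energy $E$. Up to exchange of the two species, the monotone rotation free states form a single curve. Along it the inverse temperature decreases from $-j_{1,1}^2/8$ to $-2$, and the angular momentum $|L|=L_c(E)$ increases from $0$ to $0.705$. This curve is the exact stability boundary. For $|L|\ge L_c(E)$ there is exactly one axis-symmetric local maximum of the entropy. For $|L|<L_c(E)$ there is none, so the equilibrium breaks SO(2) symmetry. Stable off-centre states branch off continuously at every point of the curve. At low energies we prove that the curve is also the boundary for global entropy maxima.

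## I. Introduction

Two-dimensional flows tend to organize into large, long-lived vortices. Onsager traced this behaviour to negative temperature states of confined point vortices [1], and Joyce and Montgomery derived the mean field equations for these states [2]. Such clusters have been observed in Bose–Einstein condensates [3]. In a disc, their shape depends on both the energy $E$ and the angular momentum $L$.

A neutral system with $L=0$ forms a dipole [4]. For $L\neq0$, Xiong, Chen and Yu [5] studied axis-symmetric states, with one species near the centre and the other near the edge. From a linear analysis at low energy and an approximation at high energy, they inferred that rotation free states occupy the window $\beta_*<\beta<\beta_t$ of inverse temperatures. Here $\beta_*=-2$, $\beta_t=-j^2/8\simeq-1.835$, and $j=j_{1,1}$ is the first positive zero of ${\rm J}_1$. They did not establish existence, uniqueness or stability across this window, and they left symmetry breaking at finite $L$ open.

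The competition between centred and off-centre vortices has been analysed in the linearized theory by Chavanis and Sommeria [6], and recently for arbitrary vortex imbalance by Carreño-Donoso *et al.* [7]. Related nonlinear transitions were studied for a single species by Smith and O'Neil [8], and numerically for continuous vorticity by Chen and Cross [9].

In this paper we treat the nonlinear neutral problem. A state is called *stable* if it is a local maximum of the entropy at fixed $E$ and $L$, against perturbations of any symmetry. We prove the following.

1. For each $\beta_*<\beta<\beta_t$ there is exactly one non-uniform, rotation free, axis-symmetric state, up to exchange of the species. There is none for any other $\beta\ge\beta_*$. As $\beta$ decreases, $E$ increases strictly from $0$ to $\infty$, and $|L|$ increases strictly from $0$ to $L_{\max}\simeq0.705$. This defines a function $L_c(E)$.
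2. Let $(E,L)$ be attainable, with $E>0$. If $|L|\ge L_c(E)$, there is exactly one stable axis-symmetric state, and it has the largest entropy among axis-symmetric distributions. If $|L|<L_c(E)$, no axis-symmetric state is stable, so every entropy maximizer breaks SO(2) symmetry.
3. At every $E>0$, stable non-axisymmetric states branch off into $|L|<L_c(E)$, with a dipole moment proportional to $(L_c-|L|)^{1/2}$ to leading order.
4. There is an $E_1>0$ such that, for $0<E<E_1$, the global entropy maximizers are axis-symmetric if and only if $|L|\ge L_c(E)$.

We also show that the central density near $\beta_*$ is $9/20$ of the value given in Ref. [5].

## II. Model

We use the units of Ref. [5]. The disc has unit radius, and the densities $n_\pm\ge0$ each integrate to one. The vorticity is $\sigma=n_+-n_-$, and the stream function obeys $\nabla^2\psi=-4\pi\sigma$ with $\psi=0$ at $r=1$. The energy, angular momentum and entropy are
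$$E=\frac12\int\sigma\psi,\qquad L=\int r^2\sigma,\qquad S=-\sum_\pm\int n_\pm\log n_\pm .\tag{1}$$
Nearness of two states is measured by $\int|\nabla\delta\psi|^2$.

Mean field states are stationary points of $S-\beta E-\alpha L$, and their rotation frequency is $\omega=\alpha/\beta$. We write $b=-\beta$, $\ell=-L$ and
$$u=b\psi+\alpha(1-r^2),\qquad Z_\pm=\int e^{\pm u}.\tag{2}$$
Then $n_\pm=e^{\pm u}/Z_\pm$. With $\rho_\pm=4\pi b\,n_\pm$ and $\rho=\rho_++\rho_-$, the mean field equation is
$$-\nabla^2u=\rho_+-\rho_-+4\alpha,\qquad u|_{r=1}=0.\tag{3}$$
Exchanging the species reverses the signs of $u$, $\alpha$ and $\ell$.

As in the one-species theory [10], sets on which $S$ is bounded below are weakly compact in $L^1$. On them $E$ is weakly continuous and $S$ is upper semicontinuous, so entropy maximizers exist.

For $E>0$ the constraints are independent. Otherwise a nontrivial combination of $\psi$ and $r^2$ would be constant on the support of each species. Then $\sigma$ would be a single constant on both supports, and neutrality would give $\sigma=0$. Lagrange's rule therefore applies, and the infinite slope of $-n\log n$ at $n=0$ keeps the densities positive. Every stable state is thus a mean field state.

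The region $\beta\ge0$ is elementary. There $S-\beta E-\alpha L$ is strictly concave, so each solution is its unique maximizer and is axis-symmetric. At $\beta=0$ one has the Gaussian states $n_\pm\propto e^{\mp\alpha r^2}$ [5], which maximize $S$ at fixed $L$. Their energy and $\ell$ increase with $\alpha>0$. Let $\alpha_G(E)$ and $L_G(E)$ be the values of $\alpha$ and $\ell$ at energy $E$.

If $|L|\ge L_G(E)$, maximize $S$ over the convex set of states with the given $L$ and energy at most $E$. The maximizer is unique, hence axis-symmetric. Its energy equals $E$, since otherwise it would be the Gaussian state, whose energy is at least $E$. If $|L|<L_G(E)$, comparison with the Gaussian state of the same $L$ shows that every solution has $\beta<0$. From now on $b>0$.

Define
$$F[\psi]=\frac{b}{8\pi}\int|\nabla\psi|^2-\log Z_+-\log Z_-.\tag{4}$$
Its critical points solve Eq. (3). Any pair of densities with stream function $\psi$ satisfies
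$$S+bE+\alpha\ell=-F[\psi]-\mathcal H,\tag{5}$$
where $\mathcal H\ge0$ is the sum of the relative entropies of $n_\pm$ with respect to $e^{\pm u}/Z_\pm$. Since $\mathcal H=0$ at a solution, *every local minimum of $F$ is stable*.

The second variation of $F$ in the direction $\delta u=\phi$, with $\phi=0$ at $r=1$, is $Q[\phi]/4\pi b$. Here
$$Q[\phi]=\int|\nabla\phi|^2-\sum_\pm\int\rho_\pm\big(\phi-\langle\phi\rangle_\pm\big)^2,\tag{6}$$
and $\langle\cdot\rangle_\pm$ denotes the average with weight $n_\pm$.

For a converse, take a bounded $\phi$ and put $\delta n_\pm=\pm n_\pm(\phi-\langle\phi\rangle_\pm)$ and $\mathcal V=\int\phi\,\delta\sigma$. The Cauchy–Schwarz inequality gives
$$\delta^2(S+bE+\alpha\ell)=-\mathcal V+b\int\delta\sigma\,\delta\psi\ \ge\ -\frac{\mathcal V\,Q[\phi]}{\int|\nabla\phi|^2}.\tag{7}$$
Hence *a state is unstable if $Q[\phi]<0$ for a perturbation that preserves $E$ and $L$ to first order*. The second order errors in the constraints can be corrected because the constraints are independent.

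## III. Stability of axis-symmetric states

We call an axis-symmetric solution *monotone* if $u'(r)<0$ for $0<r<1$. Neutrality gives $u'(1)=-2\alpha$, so a monotone solution has $\alpha\ge0$. The form $Q$ separates into azimuthal harmonics $s=0,1,2,\dots$

### A. Non-axisymmetric perturbations

Differentiating Eq. (3) shows that $g=-u'$ solves the $s=1$ equation
$$g''+\frac{g'}r-\frac g{r^2}+\rho g=0,\qquad g(0)=0,\quad g(1)=2\alpha.\tag{8}$$
This use of the translation mode is classical [8,11].

Suppose $g\not\equiv0$ vanishes inside $(0,1)$. Then the lowest $s=1$ Dirichlet eigenvalue is negative. An $s=1$ perturbation preserves $E$ and $L$ to first order, so the state is unstable. Thus only monotone solutions and their mirror images under exchange of species can be stable.

For a monotone solution and $s\ge1$, Eq. (8) gives
$$Q[f\cos s\theta]=\pi\int_0^1\Big[g^2\big((f/g)'\big)^2+(s^2-1)\frac{f^2}{r^2}\Big]r\,dr.\tag{9}$$
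This is positive unless $s=1$ and $f\propto g$. That choice satisfies $f(1)=0$ exactly when $\alpha=0$.

### B. Axis-symmetric perturbations

We now prove that $Q$ is positive in the sector $s=0$ at every monotone solution. This is the main step of the paper.

Let $t=\log r$, with a dot denoting $d/dt$. Set
$$w_\pm=r^2\rho_\pm,\qquad m_\pm=\int_{-\infty}^tw_\pm\,dt,\qquad p=m_+-m_-,\qquad V=w_++w_-.$$
Then $m_\pm=2b$ at the wall, and
$$q\equiv-\dot u=p+2\alpha r^2,\qquad \dot w_\pm=(2\mp q)w_\pm,\qquad \ddot p-2\dot p=-qV.\tag{10}$$
The product $\rho_+\rho_-\equiv k^2$ is constant. For a monotone solution $\sigma$ is strictly decreasing with zero mean, so $p>0$ for $0<r<1$.

With $h=-\dot\phi$, we have $Q=2\pi(h,(1-K)h)$ in $L^2(dt)$. The compact, positive definite operator $K$ has the positive kernel
$$K(t,t')=\sum_\pm m_\pm(t_<)\Big[1-\frac{m_\pm(t_>)}{2b}\Big],\tag{11}$$
where $t_<$ and $t_>$ are the smaller and the larger of $t,t'$. We must show that $\|K\|<1$.

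For $T\le0$, let $K_T$ be the same operator on $t<T$, with $2b$ replaced by $m_\pm(T)$. Its norm is continuous in $T$ and tends to zero as $T\to-\infty$. If $\|K\|\ge1$, some $K_T$ has norm one, and hence a positive eigenfunction $h=K_Th$.

Write $h=w_+A_++w_-A_-$, where $w_\pm A_\pm$ are the contributions of the two terms of the kernel. The functions $A_\pm$ are regular at the origin, positive for $t<T$, and zero at $T$. They satisfy $\dot A_\pm+(2\mp q)A_\pm=\phi+\text{const}_\pm$. Differentiating gives
$$\ddot A_\pm+(2\mp q)\dot A_\pm=-w_\mp\Sigma\pm4\alpha r^2A_\pm,\tag{12}$$
where $\Sigma=A_++A_-$. Put $\Delta=A_+-A_-$. We evaluate $\int_{-\infty}^T p^2\dot\Delta\,dt$ in two ways.

First, the sum of Eqs. (12) is
$$\ddot\Sigma+2\dot\Sigma+V\Sigma=q\dot\Delta+4\alpha r^2\Delta .$$
Multiply by $p$ and integrate by parts, using $\ddot p-2\dot p+Vp=-2\alpha r^2V$. Since $\dot\Sigma(T)\le0$, we obtain
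$$\int_{-\infty}^Tp^2\dot\Delta\,dt=p(T)\dot\Sigma(T)-4\alpha\int_{-\infty}^Tr^2(w_+A_-+w_-A_+)\,dt\ \le\ 0.\tag{13}$$

Second, multiply Eq. (12) by $w_\pm$ and integrate. Because $w_+w_-=k^2r^4$, the result is $\dot A_\pm=-w_\mp G\pm I_\pm$, where
$$G=r^{-4}\int_{-\infty}^tr^4\Sigma\,dt>0,\qquad I_\pm=\frac{4\alpha}{w_\pm}\int_{-\infty}^tr^2w_\pm A_\pm\,dt\ge0 .$$
Consequently
$$\dot\Delta=\dot p\,G+I_++I_-,\qquad \frac d{dt}(r^4\dot G)=r^4\dot\Sigma=r^4(-VG+I_+-I_-).$$
(For $\alpha=0$, $r^2G$ solves the $s=2$ equation. This is an instance of the recursion for sinh-Gordon Jacobi fields [12].)

Let $\Pi(t)=\frac13\int_t^Tp^3r^{-4}dt$. Two integrations by parts give
$$\int_{-\infty}^Tp^2\dot\Delta\,dt=\tfrac13p(T)^3G(T)+\int_{-\infty}^T\Big[r^4\Pi\,(VG+I_-)+p^2I_-+(p^2-r^4\Pi)I_+\Big]dt.\tag{14}$$
Only the last term could be negative. By Eq. (10), together with $q\ge p\ge0$ and $V\ge\dot p$,
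$$2p-\dot p=\int_{-\infty}^tqV\,dt\ge\tfrac12p^2 .$$
Therefore
$$\frac d{dt}\big(p^2r^{-4}-\Pi\big)=p\,r^{-4}\big(2\dot p-4p+\tfrac13p^2\big)\le0.$$
The function $p^2r^{-4}-\Pi$ is nonnegative at $T$, so $p^2\ge r^4\Pi$ for all $t\le T$. The right side of Eq. (14) is then strictly positive, which contradicts Eq. (13). Hence
$$\|K\|<1.\tag{15}$$

Equations (9) and (15) show that every monotone solution with $\alpha>0$ is a nondegenerate local minimum of $F$, and so is stable. For $\alpha=0$, $Q$ is nonnegative and its kernel is spanned by $g\cos\theta$ and $g\sin\theta$. This marginal case is settled in Sec. V A.

## IV. Axis-symmetric clustered states

### A. Existence and uniqueness

We first control sequences of monotone solutions with bounded $\alpha$. Since $\rho\ge2k$, Eq. (9) implies $2k\le j^2$. Integrating the equation for $w_+$ gives
$$\dot m_+=2m_+-\tfrac12m_+^2+\int_{-\infty}^t(m_--2\alpha r^2)\,w_+\,dt.\tag{16}$$
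As $\rho_-$ increases with $r$, we have $m_-\le w_-/2$, so the integral is at most $k^2/8$. At the wall Eq. (16) gives $2b^2-4b\le k^2/8$, so $b$ is bounded. Then $\rho_-\le\rho_-(1)=4b+\int qw_-\,dt$ is bounded too, and $m_-=O(r^2)$.

The integral in Eq. (16) can therefore be written as $m_+\dot\Theta$, with $\Theta=O(r^2)$ uniformly. Solving for $m_+$ yields
$$m_+=\frac{r^2e^{\Theta}}{Y}=\frac{2\dot Y}{Y},\qquad Y=\frac2{\rho_+(0)}+\frac12\int_0^re^{\Theta}r\,dr.\tag{17}$$

If $\rho_+(0)$ stays bounded, Eq. (3) makes the sequence precompact in $C^2$.

If $\rho_+(0)\to\infty$, Eq. (17) gives $m_+=4+O(r^2)+o(1)$ locally uniformly for $r>0$. For small $r_0$ and any fixed $r_1<r_0$, eventually $q\ge3$ on $[r_1,r_0]$. Hence
$$\rho_+(r_0)\le\rho_+(r_1)(r_1/r_0)^3\le4b\,r_1/r_0^3.$$
Since $r_1$ is arbitrary, $\rho_+\to0$ away from the origin. Thus $2b=4+O(r_0^2)+o(1)$ for every small $r_0$. It follows that $b\to2$, and $E=\int p^2dt/4b^2\to\infty$.

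By Eq. (15) and the implicit function theorem, each monotone solution belongs to a locally unique analytic family of axis-symmetric solutions parametrized by $(b,\alpha)$. Its members with $\alpha\ge0$ are monotone, because $\sigma(0)>0>\sigma(1)$ and $p>0$ persist.

Continue a monotone solution in $b$ at fixed $\alpha$, over a maximal interval. By Eq. (8), a $C^2$ limit with $b>0$ is monotone or has $g\equiv0$. In the latter case $\alpha=0$, and the positive zero mode $g$ forces $b\to b_t\equiv j^2/8$. For $\alpha=0$ this zero mode also excludes $b\to0$. The endpoints of the interval are therefore fixed:
$$0<b<2\quad(\alpha>0),\qquad b_t<b<2\quad(\alpha=0).\tag{18}$$

For $\alpha>0$, the equation for $\psi$ is regular at $b=0$, where its linearization is the Laplacian. Exactly one bounded branch leaves the Gaussian state, and it is monotone. Every branch reaches $b=0$, so there is exactly one monotone solution for each $b\in(0,2)$.

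Letting $\alpha\to0$ at fixed $b\in(b_t,2)$ gives a solution with $\alpha=0$. It is not uniform, because the uniform state violates the nonnegativity of Eq. (9) for $b>b_t$. It is unique, because two such solutions would continue to two with $\alpha>0$.

Finally, consider a rotation free solution whose $g\not\equiv0$ has a first zero at $r_1<1$. Its restriction to $r<r_1$ is, after rescaling and possibly exchanging species, a monotone rotation free solution. Hence $m_\pm(r_1)>2b_t$. On $[r_1,1]$, Eq. (8) gives
$$2\max g^2\le\int(\dot g^2+g^2)\,dt=\int Vg^2\,dt\le\max g^2\int V\,dt .$$
Thus $\int V\,dt\ge2$ there, and $b>b_t+\frac12>2$. This proves the existence and uniqueness statements of result 1.

### B. Energy and angular momentum

Let $P=p/2b$ be the circulation inside radius $r$. Then $E=(P,P)$ and $\ell=2(r^2,P)$. Vary the relation $-\dot u=2bP+2\alpha r^2$ and use $2b\,\delta P=Kh$. This gives
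$$\delta P=b^{-1}R\,(P\,\delta b+r^2\delta\alpha),\qquad R=K+K^2+\cdots,$$
where the series converges by Eq. (15). Hence
$$\frac{\partial(E,\ell)}{\partial(b,\alpha)}=\frac2b\begin{pmatrix}(P,RP)&(P,Rr^2)\\(r^2,RP)&(r^2,Rr^2)\end{pmatrix}.\tag{19}$$
The entries are positive because $R$ has a positive kernel. The matrix is positive definite because $R$ is, and because $P$ and $r^2$ are linearly independent.

At $\alpha=0$, both $E$ and $\ell$ therefore increase strictly with $b$. They vanish as $b\to b_t$, and $E\to\infty$ as $b\to2$. This defines the increasing function $L_c(E)$. Near $b_t$ the profile is $P\propto r{\rm J}_1(jr)$, so $L_c^2/E\to8/j^2\simeq0.545$, as found in Ref. [5].

For $\alpha>0$, the energy increases with $b$ from its Gaussian value to infinity. A given $E$ is thus attained at exactly one $b$ when $0\le\alpha<\alpha_G(E)$, and at none otherwise. At fixed $E$, the derivative $d\ell/d\alpha$ equals the determinant of Eq. (19) divided by $\partial_bE$, and so is positive. The monotone solutions consequently cover
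$$L_c(E)\le\ell<L_G(E)\tag{20}$$
exactly once, and take no other values. Together with Secs. II and III, this shows that no stable axis-symmetric state exists for $|L|<L_c(E)$, and that exactly one exists for $|L|>L_c(E)$.

To compare with all axis-symmetric distributions, maximize $S+bE+\alpha\ell$ over them, with $(b,\alpha)$ in the range (18). A single species in the disc satisfies the Moser–Trudinger bound $\int n\log n\ge2E[n]-C$ [10], and the cross energy of the two species is negative. A maximizer therefore exists for $b<2$.

Replacing $(m_+,m_-)$ by $(\max m_\pm,\min m_\pm)$ preserves $S$ and $E$ and does not lower $\ell$. So there is a maximizer with $p\ge0$, which is monotone or uniform. The uniform state is not a solution for $\alpha>0$. For $\alpha=0$ and $b>b_t$, it has $Q<0$ on ${\rm J}_0(jr)-{\rm J}_0(j)$ and is not a maximizer, by Eq. (7). Hence the monotone solution has the largest entropy among axis-symmetric distributions with its $E$ and $L$.

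### C. High energy configuration

Let $\alpha=0$ and $b\to2$. No monotone solution exists at $b=2$, so $\rho_+(0)\to\infty$ and $m_+\to4$. The equation for $w_-$ then integrates to $\dot m_-=6m_--m_-^2/2$ in the limit, with $m_-=4$ at the wall. Thus
$$m_-\to\frac{12r^6}{2+r^6},\qquad L_c(\infty)=L_{\max}=1-\int_0^1\frac{3v^3\,dv}{2+v^3}\simeq0.705.\tag{21}$$
This completes result 1 and confirms the limiting edge profile of Ref. [5]. Solutions in which only one species collapses were constructed for other masses in Ref. [13].

The central density, however, is affected by the negative vortices at leading order. Insert $w_+=\rho_+(1)\rho_-(1)r^4/w_-$ in Eq. (16) at the wall. By Eq. (21), $\rho_-(1)\to16$ and $m_-/w_-\to(2+r^6)/12$. Dominated convergence gives
$$2b(2-b)=\rho_+(1)\Big[1-\rho_-(1)\int r^4\frac{m_-}{w_-}\,dt\Big]\simeq\frac{\rho_+(1)}5 .$$
Next, $m_+\ge2br^2$ implies $0\le\dot\Theta\le k^2r^2/16b\to0$, so $Y\to1/4$ at the wall. Equations (10) and (17) then give
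$$\rho_+(0)\rho_+(1)=\frac4{Y^2}\exp\int m_-\,dt\ \to\ 64\cdot\frac94=144 .$$
Combining the two relations,
$$n_+(0)\simeq\frac9{20}\,\frac1{\pi(1-\beta/\beta_*)}.\tag{22}$$
Neglecting the negative vortices in the normalization of $n_+$, as in Ref. [5], omits the factor $9/20$.

## V. Onset of symmetry breaking

### A. Arbitrary energy

Fix a monotone rotation free solution $u_0$, and let $z=(z_1,z_2)$ be the amplitudes of the zero modes $g\cos\theta$ and $g\sin\theta$. Since $Q$ is positive in all other directions, Lyapunov–Schmidt reduction eliminates them by local minimization. By symmetry, the reduced function is
$$F=F_0(b,\alpha)+F_1(b,\alpha)|z|^2+F_2(b,\alpha)|z|^4+\cdots,\tag{23}$$
with $F_1(b,0)=0$.

Let $\mu$ be the lowest $s=1$ eigenvalue and $f>0$ its eigenfunction. Equation (8) gives $\mu\int gf\,r\,dr=2\alpha|f'(1)|$, so $\partial_\alpha F_1>0$. Non-axisymmetric solutions therefore form a branch on which
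$$\alpha=-\frac{2F_2}{\partial_\alpha F_1}|z|^2+O(|z|^4).\tag{24}$$

To find the sign of $F_2$, take $z=(\epsilon,0)$ at fixed $b$ and expand
$$u=u_0+\epsilon g\cos\theta+\epsilon^2\big(v_0(r)+v(r)\cos2\theta\big)+O(\epsilon^3).$$
Multiplying Eq. (3) by $\partial u/\partial x$ and integrating gives the exact identity $\oint u_r^2\cos\theta\,d\theta=0$ at the wall. The angular mean of $u_r$ there is $-2\alpha$, and $g'(1)\ne0$. At order $\epsilon^3$ the identity becomes
$$\alpha=\tfrac14\epsilon^2v'(1)+O(\epsilon^3).$$
The function $v$ satisfies
$$-v''-\frac{v'}r+\frac{4v}{r^2}-\rho v=\tfrac14(\rho_+-\rho_-)g^2,\qquad v(1)=0 .$$

Let $r^2\zeta(r)$, with $\zeta(0)=1$, solve the homogeneous equation. Positivity of Eq. (9) for $s=2$ gives $\zeta>0$ on $[0,1]$. Then $(r^5\zeta')'=-r^5\rho\zeta$ gives $\zeta'<0$. Use Green's identity with $g=p/r$ and $p'=r(\rho_+-\rho_-)$:
$$-\zeta(1)\,v'(1)=\frac14\int_0^1p^2p'\zeta\,dr=-\frac1{12}\int_0^1p^3\zeta'\,dr>0.\tag{25}$$
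Hence $v'(1)<0$, and $F_2>0$ at every point of the rotation free curve.

It follows that $u_0$ is a strict local minimum of $F$, which completes result 2. The bifurcating solutions have $\alpha<0$ and are strict local minima up to rotation, so they are stable as well.

It remains to pass to fixed $E$ and $L$. On either branch, the gradient of $-F$ with respect to $(b,\alpha)$ is $(E,\ell)$. On the new branch,
$$-F=-F_0+\frac{F_1^2}{4F_2}+O(\alpha^3).$$
At $\alpha=0$ its Jacobian is therefore Eq. (19) with $(\partial_\alpha F_1)^2/2F_2>0$ added to the lower right entry. At fixed $E$, the derivative $d\ell/d\alpha$ remains positive and increases by this amount.

The new states thus occupy the side $\ell<L_c(E)$, with $\epsilon^2\propto L_c-\ell$ to leading order. Their dipole moment is
$$\int\sigma\,r\cos\theta=-\frac{\epsilon g'(1)}{4b}+O(\epsilon^2).$$
The derivative $\partial S/\partial\ell=-\alpha$ is continuous across the curve, while $\partial^2S/\partial\ell^2$ jumps. This proves result 3.

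### B. Low energies

Only one implication of result 4 remains. Suppose there are non-axisymmetric global maximizers with $E\to0$ and $L_c(E)\le\ell<L_G(E)$.

Their entropy is at least that of the monotone state with the same $E$ and $\ell$. By Sec. IV B, that entropy is at least $2\log\pi-2E-\alpha_G(E)\ell$, which tends to $2\log\pi$. Hence $n_\pm\to1/\pi$ in relative entropy. This implies convergence in $L^1$. By Young's inequality for the logarithmic kernel, it also implies $\psi\to0$ uniformly.

At the uniform state with $b=b_t$, the form $Q$ is nonnegative, and its kernel is spanned by
$${\rm J}_0(jr)-{\rm J}_0(j),\qquad {\rm J}_1(jr)\cos\theta,\qquad {\rm J}_1(jr)\sin\theta .$$
For each maximizer, some nonzero combination of these three functions preserves $E$ and $L$ to first order. Equation (7) then gives $\limsup b\le b_t$. Thus $b\psi\to0$, and $n_\pm\to1/\pi$ forces $\alpha\to0$ and $u\to0$.

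The function $\partial_\theta u\not\equiv0$ is a Dirichlet zero mode of $\nabla^2+\rho$ with no $s=0$ component. Hence $\liminf b\ge b_t$, and $b\to b_t$.

Now reduce $F$ onto this three-dimensional kernel. Let $a$ be the amplitude of the radial mode, and $y$ the sum of the squared amplitudes of the other two. Non-axisymmetric solutions satisfy $\partial_aF=\partial_yF=0$. At the uniform state,
$$\partial_b\partial_aF=\partial_a^2F=0,\qquad\partial_\alpha\partial_aF\ne0,\qquad\partial_b\partial_yF\ne0 .$$
Here $\partial_\alpha\partial_aF\neq0$ because the radial mode has nonzero mean. So $b$ and $\alpha$ are analytic functions of $(a,y)$, with $\alpha=O(a^2+y)$. To leading order,
$$\ell\simeq c_0a,\qquad E\simeq c_1a^2+c_2y,\qquad c_0\ne0,\quad c_1,c_2>0.$$
Thus $(\ell,y)$ are local coordinates, and $E$ increases strictly with $y$ at fixed $\ell$.

At $y=0$ and $a\ne0$, the solution is axis-symmetric and has an $s=1$ zero mode. By Eq. (8) this mode is a multiple of $g$, so $\alpha=0$. Since $b<2$, result 1 gives $|\ell|=L_c(E)$. Every solution with $y>0$ therefore has $|\ell|<L_c(E)$. This contradicts our assumption and proves result 4.

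## VI. Conclusions

The rotation free states of Ref. [5] form the exact stability boundary of the axis-symmetric phase. Below $L_c(E)$ the equilibrium necessarily breaks rotational symmetry, and stable off-centre states emerge through a continuous bifurcation at every energy. The constant $L_{\max}\simeq0.705$ is the least angular momentum at which axis-symmetric states remain stable at arbitrarily high energy.

The stability also holds dynamically. If both densities are transported by the mean field flow, the left side of Eq. (5) is conserved. Then $F[\psi]$ never exceeds the initial value of $F+\mathcal H$. By Arnold's argument [14], the local minima found here are nonlinearly stable in the energy norm, up to rotations.

One question remains open. For $E\ge E_1$ and $L_c(E)\le|L|<L_G(E)$, we have proved stability against all small perturbations and optimality among axis-symmetric distributions. We have not excluded a distant non-axisymmetric state of higher entropy, and we have not estimated $E_1$.
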